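# A short proof of the Marmi–Moussa–Yoccoz theorem on the cohomological equation

Claude

*Autonomous unpublished manuscript*

**CONTENTS**

0\. Introduction
1\. The continued fraction algorithm and Roth type
 1.1 Interval exchange maps
 1.2 The algorithm and its towers
 1.3 Roth type maps
2\. The cohomological equation
 2.1 Growth of return times
 2.2 An $L^1$ estimate for functions of bounded variation
 2.3 The piecewise constant correction
 2.4 Construction of the solution
 2.5 Complements
3\. Full measure of Roth type
References

## 0. Introduction

An irrational number with convergents $p_n/q_n$ is of Roth type when $q_{n+1}=O(q_n^{1+\varepsilon})$ for every $\varepsilon>0$. For the rotation $R$ by such a number, Fourier series solve the equation $\Psi-\Psi\circ R=\Phi$ as soon as $\Phi$ has mean zero and slightly more than one derivative. Marmi, Moussa and Yoccoz [MMY1] found a counterpart of this fact for interval exchange maps (i.e.m.'s), with renormalization in place of Fourier series. Our aim is to give a short and elementary proof of their theorem, under exactly their hypotheses.

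### 0.1 Interval exchange maps

An i.e.m. $T$ cuts an interval $I$ into finitely many subintervals $I_\alpha$ and rearranges them by translations. Keane's property [Ke] plays the role of irrationality. It allows one to run forever the continued fraction algorithm of Rauzy and Veech [Ra, V1], which produces the first return maps of $T$ to a decreasing sequence of intervals $I^{(k)}$.

Roth type is defined by three conditions on the matrices of this algorithm: (a) a growth condition, (b) a spectral gap, and (c) a coherence condition. They are recalled in 1.3.

### 0.2 The cohomological equation

Write $\mathrm{BV}^1_*$ for the space of functions $\Phi$ that are absolutely continuous on each $I_\alpha$, and whose derivative has bounded variation on each $I_\alpha$ and integral zero over $I$. The main theorem of [MMY1] is the following.

**Theorem A.** *Let $T$ be an i.e.m. with Keane's property and of Roth type. For every $\Phi\in\mathrm{BV}^1_*$ there are a function $\chi$, constant on each $I_\alpha$, and a bounded function $\Psi$ with*
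$$\Psi-\Psi\circ T=\Phi-\chi .$$

For completeness we also give a short proof of its companion.

**Theorem B.** *Almost every i.e.m. with admissible combinatorial data is of Roth type.*

The subject goes back to Forni [Fo], who treated flows on surfaces of higher genus by harmonic analysis. The proof of Theorem A in [MMY1] is dynamical and has four parts:

1. Long enough products of the matrices are positive, so the lengths of the induced intervals are nearly balanced.
2. The Birkhoff sums $S(k)\varphi$ along returns to $I^{(k)}$ are bounded uniformly for $\varphi$ of bounded variation. This uses a decomposition at every level, with each term estimated in two regimes.
3. An equivariant family of primitive operators is constructed.
4. Arbitrary orbit segments are decomposed into returns, and the Gottschalk–Hedlund theorem is applied to a Cantor extension of $T$.

Later work [MMY2, MY, FMM, MUY, LMS] improves the regularity of $\Psi$ or widens the class of maps, while keeping this scheme. The most compact account we know is [FMM, Section 4], which quotes several of these parts from [MMY1, MMY2].

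Our main observation is that part 2 is unnecessary. The oscillation of $S(k)\Phi$ on each induced interval is bounded by the $L^1$ norm of $S(k)\Phi'$, and $S(k)$ does not increase $L^1$ norms. We may therefore replace $\Phi'$ by a step function at a single level and discard the error. Part 4 is replaced by a formula: $\Psi(x)$ is the limit of the sums of $\Phi-\chi$ along the orbit of $x$ up to its first entrance in $I^{(k)}$. Part 1 is replaced by a count of tall towers. Of part 3 there remains a linear algebra argument about one sequence of vectors.

Several ideas are borrowed. From [MMY1] come the series defining $\chi$, the device of pulling a vector back to level $0$ by Cramer's rule, and the use of changes of winner in 2.1. Approximate orbits of the cocycle, as in 2.3, also appear in Bufetov's work [Bu]. The $L^1$ norms of special Birkhoff sums are used for singular cocycles in [FU]. Approximation through entrance times is a classical way to construct eigenfunctions of Cantor systems; see [BDM].

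For Theorem B, the long part of [MMY1] is the proof that (a) is typical. It yields a quantitative bound, and sharper estimates were obtained in [AGY]. Condition (a) itself needs only Birkhoff's theorem. The recurrence argument we use is of a standard kind, and we claim no novelty for it.

### 0.3 Summary of the contents

Section 1 contains the definitions and the basic properties of the algorithm. Section 2 is the complete proof of Theorem A, and uses nothing beyond Section 1. Section 3 deduces Theorem B from theorems of Zorich, Veech and Oseledets. No result of [MMY1] is assumed.

## 1. The continued fraction algorithm and Roth type

### 1.1 Interval exchange maps

Let $\mathcal A$ be an alphabet of $d\ge2$ letters. After rescaling, $I=[0,1)$ is partitioned into intervals $I_\alpha=[a_\alpha,b_\alpha)$, $\alpha\in\mathcal A$, and $T$ is a bijection of $I$ that is a translation on each $I_\alpha$. The combinatorial data are *admissible* if, for $0<i<d$, the union of the $i$ leftmost intervals is not permuted among itself. We always assume this.

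The map has *Keane's property* if $T^m(a_\alpha)\ne a_\beta$ whenever $m\ge1$ and $a_\beta\neq0$. By [Ke], this holds when the lengths are rationally independent, and it implies that every forward orbit is dense. We assume it from now on.

### 1.2 The algorithm and its towers

**1.2.1 The elementary step** ([Ra, V1]; see [Vi] for an exposition). Two distinct letters compete: the one whose interval $I_\alpha$ is rightmost, and the one whose image $TI_\alpha$ is rightmost. Their lengths differ. The longer is the *winner* and the shorter is the *loser*.

One removes from the right end of the domain an interval of the loser's length, and takes the first return map to what is left. This is an i.e.m. on the same alphabet, again with Keane's property, so the step can be repeated. The following rules are read off from the construction.

- **(R1)** Only the winner's length changes. The winner keeps its rightmost position, so it competes in the next step.
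- **(R2)** The loser's return time under the original map $T$ increases by the winner's return time. The other return times do not change.

Every letter wins infinitely often. Otherwise, by (R1), all the domains contain some $J=[0,c)$. The first return map to $J$ is an i.e.m., so its return time is bounded by some $m$. The set $\bigcup_{0\le i<m}T^iJ$ is then a forward invariant finite union of half-open intervals. It is dense, so it equals $I$. Hence all the return times in (R2) are at most $m$, although their sum increases at each step.

**1.2.2 Blocks.** Cut the sequence of steps into consecutive *blocks*, each as long as possible subject to having at most $d-1$ different winners. By maximality:

- **(R3)** Every letter wins at least once in any two consecutive blocks.

Let $T_k:I^{(k)}\to I^{(k)}$ be the map reached after $k$ blocks. Let $I^{(k)}_\alpha$ be its intervals and $h_\alpha(k)$ their return times under $T$.

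The intervals $T^iI^{(k)}_\alpha$, $0\le i<h_\alpha(k)$, are the *floors of level $k$*. They partition $I$, and each lies in a single $I_\beta$. In the same way, for $j\le k$, the towers of $T_j$ over the $I_\alpha^{(k)}$ partition $I^{(j)}$. Let $N(j,k)$ be the largest return time to $I^{(k)}$ under $T_j$, and put $N_k=N(0,k)=\max_\alpha h_\alpha(k)$. Then
$$1=N_0\le N_1\le\cdots,\qquad N(j,k)\le N_k,\qquad N(j,l)\le N(j,k)\,N(k,l).$$

**1.2.3 Special Birkhoff sums.** For a function $f$ on $I^{(j)}$ and $x\in I^{(k)}$, put
$$S(j,k)f(x)=\sum_{0\le i<r(x)}f(T_j^ix),$$
where $r(x)$ is the return time of $x$ to $I^{(k)}$ under $T_j$. Then $S(k,l)S(j,k)=S(j,l)$. We abbreviate $S(0,k)$ to $S(k)$.

Throughout, $\|\cdot\|$ is the supremum norm, or an associated quotient or operator norm. Thus $\|S(j,k)\|=N(j,k)$. Since the floors partition $I$,
$$\int_{I^{(k)}}S(k)f=\int_If,\qquad \|S(k)f\|_{L^1}\le\|f\|_{L^1}.\tag{1}$$

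Let $\Gamma^{(k)}\simeq\mathbb R^{\mathcal A}$ be the space of functions constant on each $I^{(k)}_\alpha$. Denote by $B(j,k):\Gamma^{(j)}\to\Gamma^{(k)}$ the restriction of $S(j,k)$, and put $B(k)=B(0,k)$. This matrix, which is ${}^tQ(j,k)$ in [MMY1], has norm $N(j,k)$. It is a product of elementary matrices of determinant $1$, so Cramer's rule gives
$$\|B(k)^{-1}\|\le C N_k^{d-1}.\tag{2}$$
Constants denoted $C$ or $C_\varepsilon$ may depend on $T$ and on the function under study, but never on the levels.

### 1.3 Roth type maps

Call a sequence $(x_k)$ of numbers, vectors or functions **small** if $\|x_k\|=O(N_k^{-\omega})$ for some $\omega>0$.

The *stable space* $\Gamma_s^{(0)}$ consists of the $v\in\Gamma^{(0)}$ for which $(B(k)v)$ is small. Put $\Gamma_s^{(k)}=B(k)\Gamma_s^{(0)}$. This agrees with the definition in [MMY1], because $N(k,l)\le N_l\le N_kN(k,l)$. Since $\Gamma_s^{(0)}$ is finite-dimensional, there is $\sigma>0$ with
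$$\|B(k)v\|\le CN_k^{-\sigma}\|v\|\qquad(v\in\Gamma_s^{(0)}).\tag{3}$$
Let $B_\flat(j,k):\Gamma^{(j)}/\Gamma_s^{(j)}\to\Gamma^{(k)}/\Gamma_s^{(k)}$ be the isomorphism induced by $B(j,k)$.

The map $T$ is of **Roth type** if the following hold.

- **(a)** For every $\varepsilon>0$, $\ N(k,k+1)\le C_\varepsilon N_k^\varepsilon$.
- **(b)** For some $\theta>0$, $\ \|B(k)v\|\le CN_k^{1-\theta}\|v\|$ for all $v\in\Gamma^{(0)}$ of integral zero.
- **(c)** For every $\varepsilon>0$ and all $j\le k$,
$$\|B_\flat(j,k)^{-1}\|\le C_\varepsilon N_k^\varepsilon,\qquad \|B(j,k)|_{\Gamma_s^{(j)}}\|\le C_\varepsilon N_k^\varepsilon .$$

Note that (a) implies
$$N_{k+1}\le CN_k^2.\tag{4}$$

## 2. The cohomological equation

In this section $T$ is of Roth type. Only condition (a) is used in 2.1.

### 2.1 Growth of return times

**2.1.1 Lemma.** *Let $p=4d$. Then $h_\alpha(k+p)\ge N_k$ for all $\alpha$, and $N_{k+p}\ge2N_k$.*

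*Proof.* Fix $k$, and call a letter *tall* once its return time is at least $N_k$. At level $k$ some letter is tall. By (R2), tall letters stay tall, and a letter that loses to a tall one becomes tall.

Suppose that during four consecutive blocks after level $k$ the set of tall letters does not change and is not all of $\mathcal A$. By (R3), a letter that is not tall wins in the first two blocks, and a tall letter wins in the last two. So some step won by a letter $\alpha$ that is not tall is immediately followed by a step won by a tall letter. By (R1), $\alpha$ loses that second step. It therefore becomes tall, a contradiction.

Thus all letters are tall after $4(d-1)$ blocks. The next step creates a return time of at least $2N_k$. $\square$

The lemma has two consequences. First, $N_k$ doubles every $p$ levels, so for $\omega>0$
$$\sum_{l\ge k}N_l^{-\omega}\le C_\omega N_k^{-\omega}.\tag{5}$$
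Second, the floors of level $k+p$ have total length $1$, so $|I^{(k+p)}|\le 1/N_k$. The towers of $T_k$ over $I^{(k+p)}$ fill $I^{(k)}$, so by (a) and (4)
$$|I^{(k)}|\le N(k,k+p)\,|I^{(k+p)}|\le C_\varepsilon N_k^{\varepsilon-1}.\tag{6}$$

**2.1.2** The following choice of an intermediate level will be used twice.

**Lemma.** *Let $x_k\ge0$ and $\omega>0$. Suppose that for every $\varepsilon>0$ and all $j\le k$,*
$$x_k\le C_\varepsilon\big(N_k^\varepsilon N_j^{-\omega}+N_j^dN_k^{-\omega}\big).$$
*Then $(x_k)$ is small.*

*Proof.* We may assume $\omega\le1$. Put $t=\omega/(4d)$, and let $j\le k$ be the least index with $N_j\ge N_k^t$. By minimality and (4), $N_j\le CN_k^{2t}$. Taking $\varepsilon=t\omega/2$ gives $x_k\le C\big(N_k^{-t\omega/2}+N_k^{-\omega/2}\big)$. $\square$

### 2.2 An $L^1$ estimate for functions of bounded variation

**Proposition.** *If $\varphi$ has bounded variation on each $I_\alpha$ and $\int_I\varphi=0$, then the sequence $\|S(k)\varphi\|_{L^1}$ is small.*

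*Proof.* Let $j\le k$. Define $\varphi_j$ by replacing $\varphi$ with its average on each floor of level $j$. These floors have length at most $|I^{(j)}|$, so (6) gives
$$\|\varphi-\varphi_j\|_{L^1}\le|I^{(j)}|\sum_\alpha\operatorname{Var}_{I_\alpha}\varphi\le CN_j^{-1/2}.\tag{7}$$

The function $S(j)\varphi_j$ belongs to $\Gamma^{(j)}$, has integral zero, and has norm at most $N_j\|\varphi\|$. By (1) and (2), it equals $B(j)u$ for some $u\in\Gamma^{(0)}$ of integral zero with $\|u\|\le CN_j^d$. Applying $S(j,k)$ gives $S(k)\varphi_j=B(k)u$. Hence, by (1), (b) and (6),
$$\|S(k)\varphi\|_{L^1}\le\|\varphi-\varphi_j\|_{L^1}+|I^{(k)}|\,\|B(k)u\|\le CN_j^{-1/2}+CN_j^dN_k^{-\theta/2}.$$
The Lemma in 2.1.2 applies. $\square$

**Corollary.** *For $\Phi\in\mathrm{BV}^1_*$ there are $v_k\in\Gamma^{(k)}$ such that $(S(k)\Phi-v_k)$ is small.*

*Proof.* On each $I^{(k)}_\alpha$, the function $S(k)\Phi$ is absolutely continuous with derivative $S(k)\Phi'$. Let $v_k$ agree with $S(k)\Phi$ at the left endpoints of these intervals. Then $\|S(k)\Phi-v_k\|\le\|S(k)\Phi'\|_{L^1}$. $\square$

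### 2.3 The piecewise constant correction

**Proposition.** *Let $\Phi$ be bounded, and suppose that $(S(k)\Phi-v_k)$ is small for some $v_k\in\Gamma^{(k)}$. Then there is $\chi\in\Gamma^{(0)}$ such that $\big(S(k)(\Phi-\chi)\big)$ is small.*

*Proof.* For $k\ge1$ put $e_k=v_k-B(k-1,k)v_{k-1}$. We have
$$e_k=\big(v_k-S(k)\Phi\big)-S(k-1,k)\big(v_{k-1}-S(k-1)\Phi\big),$$
so $(e_k)$ is small by (a) and (4). Moreover, for $j\le k$,
$$v_k=B(j,k)v_j+\sum_{j<i\le k}B(i,k)e_i.\tag{8}$$

*Modulo the stable spaces.* Brackets denote classes modulo these spaces. Choose $\chi\in\Gamma^{(0)}$ with
$$[\chi]=[v_0]+\sum_{i\ge1}B_\flat(0,i)^{-1}[e_i].$$
The series converges by (c) and (5). Apply $B_\flat(0,k)$ and subtract (8), taken with $j=0$. This gives
$$[B(k)\chi-v_k]=\sum_{i>k}B_\flat(k,i)^{-1}[e_i],$$
which is small, again by (c) and (5). So, with $f=\Phi-\chi$, there are $w_k\in\Gamma_s^{(k)}$ such that $(S(k)f-w_k)$ is small.

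*Inside the stable spaces.* It remains to show that $(w_k)$ is small. The first paragraph applies to $f$ and $(w_k)$. Thus (8) holds for $(w_k)$, with errors $e'_i\in\Gamma_s^{(i)}$ satisfying $\|e_i'\|\le CN_i^{-\omega}$ for some $\omega>0$.

Since $f$ is bounded, $\|w_j\|\le CN_j$. By (2), the vector $B(j)^{-1}w_j\in\Gamma_s^{(0)}$ has norm at most $CN_j^d$. We estimate $B(j,k)w_j=B(k)B(j)^{-1}w_j$ by (3), and the sum in (8) by (c) and (5):
$$\|w_k\|\le CN_j^dN_k^{-\sigma}+C_\varepsilon N_k^\varepsilon N_j^{-\omega}.$$
The Lemma in 2.1.2 applies. $\square$

### 2.4 Construction of the solution

**Proposition.** *If $f$ is bounded and $(S(k)f)$ is small, there is a bounded function $\Psi$ with $\Psi-\Psi\circ T=f$ at every point of $I$.*

*Proof.* Let $t_k(x)$ be the least $i\ge0$ with $T^ix\in I^{(k)}$, and put
$$\Psi_k(x)=\sum_{0\le i<t_k(x)}f(T^ix).$$
If $x\notin I^{(k)}$, then $\Psi_k(x)=f(x)+\Psi_k(Tx)$. If $x\in I^{(k)}$, then $\Psi_k(x)=0$ and $f(x)+\Psi_k(Tx)=S(k)f(x)$. Therefore
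$$\|f-(\Psi_k-\Psi_k\circ T)\|=\|S(k)f\|\longrightarrow0.\tag{9}$$

From its first entrance in $I^{(k)}$, an orbit reaches $I^{(k+1)}$ in fewer than $N(k,k+1)$ iterations of $T_k$. Each iteration adds one value of $S(k)f$ to the sum, so
$$\|\Psi_{k+1}-\Psi_k\|\le N(k,k+1)\,\|S(k)f\|.$$
The right side is summable by (a) and (5). Since $\Psi_0=0$, the $\Psi_k$ converge uniformly to a bounded function $\Psi$. By (9), $\Psi-\Psi\circ T=f$. $\square$

*Proof of Theorem A.* The Corollary in 2.2 and the Proposition in 2.3 provide $\chi$. Apply the last Proposition to $f=\Phi-\chi$. $\square$

### 2.5 Complements

Two refinements of the kind obtained in [MMY2] can be read off from this proof. They are not needed elsewhere.

**Remark 1.** *The solution $\Psi$ is continuous.*

Each $\Psi_k$ is right-continuous, has left limits, and has finitely many jumps. So $\Psi$ is right-continuous, has left limits, and has only finitely many jumps above any given size. If $x$ is not one of the $a_\alpha$, the equation shows that the jumps of $\Psi$ at $x$ and at $Tx$ are equal.

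Let $x\in(0,1)$. If $\{T^nx\}_{n\ge0}$ meets the set of the $a_\alpha$, the first one it meets is nonzero, because $T^{-1}(0)$ is one of them. In that case Keane's property shows that $\{T^{-n}x\}_{n\ge1}$ avoids this set. In either case the jump at $x$ is repeated along an infinite half-orbit, so it vanishes.

**Remark 2.** *In Theorem A, $\Phi'$ may be Hölder continuous on each $I_\alpha$ instead of having bounded variation.*

Apart from the boundedness of $\Phi'$, bounded variation was used only in (7). For Hölder exponent $s$, the bound there becomes $C|I^{(j)}|^s\le CN_j^{-s/2}$, which serves equally well.

## 3. Full measure of Roth type

### 3.1 The Zorich cocycle

A *Zorich step* is a maximal run of elementary steps with the same winner. Let $G$ be the map that performs one Zorich step and rescales the domain to length $1$. It acts on the i.e.m.'s, taken up to renaming of letters, whose permutations lie in a given Rauzy class. Let $A(r,s)$ be the matrix of special Birkhoff sums of piecewise constant functions between Zorich times $r\le s$.

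We use the following theorem of Zorich [Z], whose last assertion goes back to Veech [V2, V3]; see also [AV].

**Theorem.** *The map $G$ preserves an ergodic probability measure $\mu$ equivalent to Lebesgue measure, and $\log\|A(0,1)\|$ is $\mu$-integrable. The Lyapunov exponents $\theta_1\ge\dots\ge\theta_d$ of the cocycle $A$ satisfy $\theta_1>\theta_2$.*

Since $|\det A|=1$, we have $\sum\theta_i=0$, and hence $\theta_1>0$. By Oseledets' theorem [O], for almost every $T$ there is a basis $v_1,\dots,v_d$ of $\Gamma^{(0)}$ with
$$\|A(0,r)v_i\|=e^{\theta_ir+o(r)}.$$

Every block ends just before a change of winner, so it is a union of Zorich steps. Let $r_k$ be the number of Zorich steps in the first $k$ blocks. Then $B(j,k)=A(r_j,r_k)$, and almost surely
$$\log N_k\sim\theta_1r_k.\tag{10}$$

### 3.2 Condition (a)

Let $E$ be the set of maps for which every letter wins during the first $L$ Zorich steps. By 1.2.1, we can fix $L$ with $\mu(E)>0$.

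By Birkhoff's theorem, for almost every $T$ the first $s\ge r$ with $G^sT\in E$ satisfies $s=r+o(r)$. Take $r=r_k$. All letters win between times $r_k$ and $s+L$, so $r_{k+1}\le s+L$. Hence $r_{k+1}/r_k\to1$.

Again by Birkhoff's theorem, $\sum_{i<r}\log\|A(i,i+1)\|=cr+o(r)$ for a constant $c$. Therefore
$$\log N(k,k+1)\le\sum_{r_k\le i<r_{k+1}}\log\|A(i,i+1)\|=o(r_k).$$
Together with (10), this is (a).

### 3.3 Conditions (b) and (c)

Let $F$ be the span of $v_2,\dots,v_d$. Since $\theta_2<\theta_1$, there is $\theta>0$ with $\|B(k)|_F\|\le CN_k^{1-\theta}$. For $v\in F$, (1) and (6) give
$$\Big|\int_Iv\Big|\le|I^{(k)}|\,\|B(k)v\|\longrightarrow0.$$
So $F$ is the hyperplane of functions of integral zero, and (b) holds.

For (c), consider the unit vectors $u_i(r)=A(0,r)v_i/\|A(0,r)v_i\|$. Their determinant has modulus $e^{o(r)}$, because $\sum\theta_i=0$. By Cramer's rule, the coordinates of any unit vector in this basis are at most $e^{o(r)}$.

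In the bases $(u_i(r))$ and $(u_i(s))$, the map $A(r,s)$ is diagonal with entries $e^{\theta_i(s-r)+o(s)}$, uniformly in $0\le r\le s$. By (10), the stable spaces are spanned by the $u_i$ with $\theta_i<0$. On these vectors the diagonal entries are at most $e^{o(s)}$. On the remaining ones, the inverses of the entries are at most $e^{o(s)}$.

Thus both operators in (c) have norm at most $e^{o(r_k)}$, uniformly in $j\le k$. By (10), this is (c). Since almost every $T$ has Keane's property, Theorem B is proved. $\square$
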